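\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof\ }}{\hfill$\square$\par\medskip}
\newcommand{\ep}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The exact range of validity of the Cochran--Cox test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf English abstract}:
The Cochran--Cox test compares normal means without assuming equal variances,
using a weighted average of Student-$t$ quantiles as its critical value. It is
usually called conservative, on the strength of numerical evidence. We
determine when this description is correct. For two samples with
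$2\le\nu_1\le\nu_2$ degrees of freedom and two-sided quantiles $t_1,t_2$ at
level $\alpha\le1/2$, the test has size $\alpha$ if and only if
$2t_2/t_1-1\ge(\nu_1-1)/(\nu_1+t_1^2)$. For any number of samples, four
observations per sample suffice at the 5\% level and six at the 1\% level, and
neither number can be reduced. We also prove that for $\alpha\le1/5$ the size
of Welch's test exceeds $\alpha$, whatever the sample sizes.

{\bf French title}: Le domaine exact de validit\'e du test de Cochran--Cox.

{\bf French abstract}:
Le test de Cochran--Cox compare des moyennes gaussiennes sans supposer les
variances \'egales. Pour deux \'echantillons, nous donnons une condition
n\'ecessaire et suffisante explicite pour qu'il respecte son niveau nominal.
Pour un nombre quelconque d'\'echantillons, quatre observations par
\'echantillon suffisent au niveau 5\%, et six au niveau 1\%; ces nombres sont
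optimaux. Enfin, pour $\alpha\le1/5$, la taille du test de Welch d\'epasse
toujours $\alpha$.

{\bf Keywords}: Behrens--Fisher problem, Cochran--Cox test, conservative test,
Student-$t$ distribution, Welch test

{\bf Mathematics Subject Classification}: Primary 62F03; Secondary 60E15, 62F25

\section{Introduction} \label{sec:intro}

When normal populations have unknown and unequal variances, the Studentized
difference of their sample means is not a pivot, and one may ask whether the
tests in common use keep their stated level. Take $k\ge2$ independent samples
from ${\cal N}(m_i,\sigma_i^2)$, of sizes $n_i\ge2$, with sample means
$\overline X_i$, sample variances $s_i^2$ and $\nu_i=n_i-1$ degrees of freedom.
We wish to test $\sum c_im_i=0$, for given $c_i\neq0$. The Behrens--Fisher
problem is the case $k=2$, $c_1=-c_2$.

Fix a level $\alpha$. We write $t(\nu)$ for the number which a Student-$t$
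variable with $\nu$ degrees of freedom exceeds in modulus with probability
$\alpha$, and $z$ for the corresponding normal quantile. We put $t_i=t(\nu_i)$.

\begin{definition} \label{def:tests}
Let $a_i=c_i^2s_i^2/n_i$ and $\theta_i=a_i/\sum_ja_j$. Given a positive
continuous function $C$ on the simplex, the test with critical value $C$
rejects when
$$\Big|\sum_ic_i\overline X_i\Big|>C(\theta)\Big(\sum_ia_i\Big)^{1/2}.$$
The Cochran--Cox test \cite{cochrancox,cochran} and the Welch test
\cite{satterthwaite,welch} are given respectively by
$$C(\theta)=\sum_i\theta_it_i\qquad\mbox{and}\qquad
C(\theta)=t\bigg(\Big(\sum_i\theta_i^2/\nu_i\Big)^{-1}\bigg).$$
\end{definition}

Throughout, $Z\sim{\cal N}(0,1)$ and $W_i\sim\chi^2_{\nu_i}/\nu_i$ are
independent, and $\phi$ is the density of $Z$. Rescale so that the numbers
$\lambda_i=c_i^2\sigma_i^2/n_i$ sum to one. Then $a_i=\lambda_iW_i$, and the
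probability of rejecting a true hypothesis is
\begin{equation} \label{eq:rej}
R(\lambda)=\pr\Big(|Z|>C(\theta)\Big(\sum_i\lambda_iW_i\Big)^{1/2}\Big).
\end{equation}
This function is continuous on the closed simplex. For both tests it equals
$\alpha$ at each vertex, so the size $\sup_\lambda R(\lambda)$ is at least
$\alpha$. We call a test {\em valid} if its size equals $\alpha$. Equivalently,
the associated confidence interval has coverage at least $1-\alpha$ for all
values of the variances.

Two simple critical values are known to give valid tests. For $k=2$, Hsu
\cite{hsu} and Mickey and Brown \cite{mickey} treat $C=\max_it_i$. Banerjee
\cite{banerjee} improves this to $C=(\sum\theta_it_i^2)^{1/2}$; see also
McCullough, Gurland and Rosenberg \cite{mccullough}. The Cochran--Cox value,
which dates from 1950, is smaller than both when the sample sizes differ, so
these results do not apply to it. The studies of its size that we know, such as
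that of Lauer and Han \cite{lauer}, are numerical, as is the study of Welch's
test by Wang \cite{wang}. Scheff\'e \cite{scheffe} reviews the practical
solutions of the problem. This paper proves the following.
\begin{enumerate}
\item For two samples, Theorem \ref{thm:main} shows that validity of the
Cochran--Cox test is equivalent to a single inequality between $t_1$ and $t_2$.
Corollary \ref{cor:table} lists the valid pairs of sample sizes at the usual
levels.
\item For any number of samples, Theorem \ref{thm:many} gives a sufficient
condition for validity. In Corollary \ref{cor:sizes} we deduce the least sample
size which guarantees validity at the 5\% and 1\% levels.
\item When the test fails, it can fail badly. By Proposition \ref{prop:blowup},
for any two unequal sample sizes the ratio of size to nominal level tends to
infinity as $\alpha\to0$.
\item In Theorem \ref{thm:welch} we show that at the usual levels Welch's test
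is never valid.
\end{enumerate}

We need two known facts. Part 1 below comes from Craig's formula \cite{craig}
for the normal tail; Bakirov and Sz\'ekely \cite{bakirov} use a related integral
to study the $t$-statistic under unequal variances. Part 2 is due to Wallace
\cite{wallace}. Both have short proofs, which we include.

\begin{proposition} \label{prop:known}
Let $Y$ be a standard Cauchy variable, and let $V=1+Y^2$.
\begin{enumerate}
\item {\bf Mixture representation.} For any $x_i\ge0$ and real $\nu_i>0$,
\begin{equation} \label{eq:craig}
\pr\Big(Z^2>\sum_ix_iW_i\Big)=\ep\prod_i(1+x_iV/\nu_i)^{-\nu_i/2}.
\end{equation}
In particular $t(\nu)$ is smooth, and decreases strictly to $z$.
\item {\bf Quantile bound.} For $\nu\ge1$,
\begin{equation} \label{eq:wallace}
z^2\ge(\nu-1/2)\log\big(1+t(\nu)^2/\nu\big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof} See Section \ref{sec:known}. \end{proof}

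We write $u_i=t_i^2/\nu_i$, and for $u>0$ we define
\begin{eqnarray*}
g(u)&=&\frac{u}{\log(1+u)}=\int_0^1(1+u)^s\,ds,\\
D(u)&=&1-\frac{u}{(1+u)\log(1+u)}=1-\int_0^1(1+u)^{-s}\,ds.
\end{eqnarray*}
The integrals show that $g$ and $D$ are increasing and concave, with $0<D<1$.
Note that $ug'(u)/g(u)=D(u)$. Note also that $g(u)\le1+u/2$, and hence
$D(u)\ge u/(2+2u)$.

\section{Linear tests and a sufficient condition} \label{sec:linear}

In this section we compare the Cochran--Cox test with tests whose squared
threshold is linear in the $a_i$. The linear test may depend on the unknown
$\lambda$, since it is only used in the proof.

Banerjee's theorem says that $\pr(Z^2>\sum x_it_i^2W_i)\le\alpha$ when the
$x_i\ge0$ sum to one. We first show that smaller coefficients will do.

\begin{lemma} \label{lem:linear}
Let $x_i\in[0,1]$ and $0\le d_i\le D(u_i)$. If
\begin{equation} \label{eq:weights}
\sum_i\frac{x_i}{1-d_i(1-x_i)}\ge1,
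\end{equation}
then $\pr(Z^2>\sum_ix_it_i^2W_i)\le\alpha$.
\end{lemma}
\begin{proof}
Put $p_i=\log(1+x_iu_i)/\log(1+u_i)=x_ig(u_i)/g(x_iu_i)$, where $g(0)=1$. By
concavity, $g(xu)\le g(u)(1-D(u)(1-x))$, so (\ref{eq:weights}) gives
$\sum p_i\ge1$.

For $0<x\le1$, the logarithmic derivative of $\log(1+xv)/\log(1+v)$ in $v$ is
$(D(v)-D(xv))/v\ge0$. Since $V\ge1$, it follows that
$\log(1+x_iu_iV)\ge p_i\log(1+u_iV)$.

Now $F_i=(1+u_iV)^{-\nu_i/2}$ lies in $[0,1]$, and has mean $\alpha$ by
Equation (\ref{eq:craig}). Writing $p_i^*=p_i/\sum_jp_j\le p_i$, the same
equation and the arithmetic-geometric mean inequality give
$$\pr\Big(Z^2>\sum_ix_it_i^2W_i\Big)\le\ep\prod_iF_i^{p_i}
\le\ep\prod_iF_i^{p_i^*}\le\sum_ip_i^*\,\ep F_i=\alpha.$$
\end{proof}

The squared Cochran--Cox threshold is convex, so it lies above its tangent
planes. That is, for any real $s$,
\begin{equation} \label{eq:tangent}
\frac{(\sum t_ia_i)^2}{\sum a_i}\ge2s\sum_it_ia_i-s^2\sum_ia_i
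=\sum_ix_it_i^2W_i,\quad x_i=\lambda_i\Big(1-\big(1-s/t_i\big)^2\Big).
\end{equation}
Write $t_*=\min_it_i$. Then $R(\lambda)\le\alpha$ as soon as there is an
$s\in[0,2t_*]$ for which these $x_i$ satisfy (\ref{eq:weights}).

\begin{theorem} \label{thm:many}
For any number of samples and any level, the Cochran--Cox test is valid if
\begin{equation} \label{eq:suff}
\big(t_i/t_*-1\big)^2\le D(u_i)\quad\mbox{for all $i$.}
\end{equation}
\end{theorem}
\begin{proof}
Put $y_i=t_i/t_*-1\in[0,1)$ and $\overline y=\sum\lambda_iy_i$. We take
$s=t_*(1+\overline y)$ and $d_i=y_i^2$. Then
$$\lambda_i-x_i=\lambda_i\frac{(y_i-\overline y)^2}{(1+y_i)^2}.$$
The $i$th term of (\ref{eq:weights}) is at least $x_i+y_i^2x_i(1-x_i)$. On
$[0,1]$ the function $x+y_i^2x(1-x)$ has derivative at most
$1+y_i^2\le(1+y_i)^2$. Hence the sum in (\ref{eq:weights}) is at least
$$\sum_i\Big(\lambda_i+y_i^2\lambda_i(1-\lambda_i)
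-\lambda_i(y_i-\overline y)^2\Big)
=1+\Big(\sum_i\lambda_iy_i\Big)^2-\sum_i\lambda_i^2y_i^2\ge1,$$
as required.
\end{proof}

Since $t_*>z$, the next lemma shows that (\ref{eq:suff}) holds automatically
for each sample which is not too small.

\begin{lemma} \label{lem:auto}
If $\alpha\le1/2$, $\nu\ge2$ and $u=t(\nu)^2/\nu\le5/2$, then
$(t(\nu)/z-1)^2\le D(u)$.
\end{lemma}
\begin{proof} See Section \ref{sec:auto}. \end{proof}

\begin{corollary} \label{cor:sizes}
For any number of samples, the Cochran--Cox test is valid at level $0.05$ if
all $n_i\ge4$, and at level $0.01$ if all $n_i\ge6$. Neither bound can be
lowered.
\end{corollary}
\begin{proof}
The quantity $t(\nu)^2/\nu$ decreases in $\nu$. At level $0.05$ we have
$t(4)<2.78$, so Lemma \ref{lem:auto} covers $\nu\ge4$. For $\nu=3$ we have
$u>5/2$ and $(t(3)/z-1)^2<(3.19/1.95-1)^2<0.41$, whereas $D(5/2)>0.429$.

At level $0.01$ we have $t(6)<3.71$, so the lemma covers $\nu\ge6$. For $\nu=5$
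we have $u>5/2$ and $(t(5)/z-1)^2<(4.04/2.57-1)^2<0.33$. Sharpness follows from
Corollary \ref{cor:table} below.
\end{proof}

\section{Extreme variance ratios and a necessary condition} \label{sec:edge}

In this section we study $R$ near a vertex of the simplex. By continuity, a
valid test has $R\le\alpha$ on every edge, so it is enough to consider two
samples. From now on we write
$$\nu=\nu_1,\quad\mu=\nu_2,\quad t=t_1,\quad u=u_1,\quad\eps=\lambda_2,\quad
\rho=\theta_2,$$
and regard $R$ as a function of $\eps$ and $C$ as a function of $\rho$. The
decisive quantity is
\begin{equation} \label{eq:beta}
\beta=\frac{\nu-1}{\nu+t^2}.
\end{equation}

\begin{proposition} \label{prop:edge}
Suppose that $C(0)=t$ and that $C$ is differentiable at $0$. If
$b=1+2C'(0)/t$ satisfies $b<\beta$, then $R(\eps)>\alpha$ for all small
$\eps>0$.
\end{proposition}
\begin{proof}
Write $S=(1-\eps)W_1+\eps W_2$ and $h=C(\rho)\sqrt S$, and let
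$\Psi(x)=\pr(|Z|>x)$. Then $(R(\eps)-\alpha)/\eps=\ep Q_\eps$, where as
$\eps\to0$
\begin{equation} \label{eq:quot}
Q_\eps=\frac{\Psi(h)-\Psi(t\sqrt{W_1})}{\eps}\longrightarrow
t\,\phi(t\sqrt{W_1})\,\frac{W_1-bW_2}{\sqrt{W_1}}.
\end{equation}
Below $\eps\le1/2$, and $K$ denotes constants which do not depend on $\eps$.

Suppose first that $\nu\ge2$. Since $|C(\rho)-t|\le K\rho$ on $[0,1]$, we have
$|Q_\eps|\le K(W_1+W_2)/\sqrt{W_1}$, which is integrable. So $R'(0)$ is the
mean of the limit in (\ref{eq:quot}). Reweighting the law of $W_1$ by
$\phi(t\sqrt{W_1})/\sqrt{W_1}$ gives the law of $\chi^2_{\nu-1}/(\nu+t^2)$,
which has mean $\beta$. Thus $R'(0)$ is a positive multiple of $\beta-b$.

If $\nu=1$ then $b<0$, and the limit in (\ref{eq:quot}) is positive with
infinite mean. Since $C(\rho)^2=t^2(1-\rho+b\rho+o(\rho))$, we can choose
$\rho_1>0$ with $C(\rho)^2\le t^2(1-\rho)$ for $\rho\le\rho_1$. On the event
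$\{\rho\le\rho_1\}$ we have $h\le t\sqrt{W_1}$, so $Q_\eps\ge0$, and by Fatou's
lemma this event contributes an amount tending to infinity. On its complement,
$h\le K\sqrt{\eps W_2}$ and $W_1\le K\eps W_2$. Given $W_2$, the last
inequality has probability at most $K\sqrt{\eps W_2}$. As $Q_\eps\ge-h/\eps$,
the complement contributes at least $-K$.
\end{proof}

For the Cochran--Cox test $C'(0)=t_2-t_1$, so that $b=2t_2/t_1-1$. We deduce:

\begin{corollary} \label{cor:nec}
If the Cochran--Cox test for $k$ samples is valid, then for all $i\neq j$
$$\frac{2t_j}{t_i}-1\ge\frac{\nu_i-1}{\nu_i+t_i^2}.$$
\end{corollary}

For fixed unequal sample sizes this fails when $\alpha$ is small, and the
excess in size is then large.

\begin{proposition} \label{prop:blowup}
Given $\nu<\mu$, there is $c>0$ such that for all small $\alpha$ the size of
the Cochran--Cox test is at least $c\,\alpha^{(1+\nu/\mu)/2}$.
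\end{proposition}
\begin{proof}
Take $\eps=1/t_2^2$. If $W_1\le1/(t_1t_2)$ and $1\le W_2\le4$, then the
threshold is at most $t_1a_1/\sqrt{a_2}+t_2\sqrt{a_2}\le3$. Hence $R(\eps)$ is
at least a constant times $(t_1t_2)^{-\nu/2}$. The claim follows, since $t_1$
and $t_2$ have orders $\alpha^{-1/\nu}$ and $\alpha^{-1/\mu}$.
\end{proof}

Proposition \ref{prop:edge} also settles the corresponding question for
Welch's test.

\begin{theorem} \label{thm:welch}
If $\alpha\le1/5$, then for any number of samples and any sample sizes, the
size of Welch's test is strictly greater than $\alpha$.
\end{theorem}
\begin{proof}
The estimated degrees of freedom $((1-\rho)^2/\nu+\rho^2/\mu)^{-1}$ have
derivative $2\nu$ at $\rho=0$, so $b=1+4\nu t'(\nu)/t$. Put $X=uV/(1+uV)$.
Differentiating the identity $\ep(1+t(\nu)^2V/\nu)^{-\nu/2}=\alpha$ in $\nu$,
we obtain
$$1-b=\frac{2\,\ep\big[(1-X)^{\nu/2}(-\log(1-X)-X)\big]}
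{\ep\big[(1-X)^{\nu/2}X\big]}\ge\ep^*\Big[X+\frac23X^2\Big],$$
where $\ep^*$ refers to the law reweighted by $(1-X)^{\nu/2}X$.

Under this law $Y$ has density proportional to $(1+u+uy^2)^{-\nu/2-1}$. Hence
$X=(u+U)/(1+u)$, where $U$ has the Beta$(1/2,(\nu+1)/2)$ distribution, with
mean $1/(\nu+2)$. Since $1-\beta=(u+1/\nu)/(1+u)$,
\begin{eqnarray*}
\beta-b&\ge&-\frac{2}{\nu(\nu+2)(1+u)}
+\frac{2}{3(1+u)^2}\Big(u^2+\frac{2u}{\nu+2}\Big)\\
&=&\frac{2}{3\nu(\nu+2)(1+u)^2}\Big(t^4+2t^2-3+\frac{2t^4-3t^2}{\nu}\Big).
\end{eqnarray*}
This is positive when $t^2\ge3/2$, which holds because $t>z>1.28$. The result
follows by Proposition \ref{prop:edge}.
\end{proof}

\section{The exact criterion for two samples} \label{sec:two}

In this section we show that for two samples the condition of Corollary
\ref{cor:nec} is also sufficient. In other words, if the test exceeds its level
at some variance ratio, then it does so at all ratios where the smaller sample
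has a large enough variance.

\begin{theorem} \label{thm:main}
Suppose that $\alpha\le1/2$ and $2\le\nu_1\le\nu_2$, or that $\alpha\le1/10$
and $1\le\nu_1\le\nu_2$. Then the two-sample Cochran--Cox test is valid if and
only if
\begin{equation} \label{eq:crit}
\frac{2t_2}{t_1}-1\ge\frac{\nu_1-1}{\nu_1+t_1^2}.
\end{equation}
\end{theorem}

Write $q=t_2/t_1$, so that (\ref{eq:crit}) reads $2q-1\ge\beta$. We use one
argument for $\eps$ away from zero and another for $\eps$ near zero. The first
comes from a better choice of tangent plane. Define
$$H(q,d,\eps)=\frac{\big((1-q)^2-dq^2(1-\eps)\big)\big(1-d(1-\eps)\big)}
{d\eps},$$
and note that $H$ is decreasing in $q\in[0,1]$.

\begin{lemma} \label{lem:away}
Suppose that $q\ge1/2$, $1/4\le d\le D(u)$ and $dq^2\le(1-q)^2$. If
$H(q,d,\eps_0)\le1$, then $R(\eps)\le\alpha$ for $\eps_0\le\eps\le1$.
\end{lemma}
\begin{proof}
The numerator of $H$ is convex in $\eps$, and at $\eps=1$ it equals
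$(1-q)^2\le d$. Hence $H(q,d,\eps)\le1$ for all $\eps\in[\eps_0,1]$.

Fix such an $\eps$, and put $\ell=1-\eps$ and
$\eta=1-\ell dq^2/(1-q)^2\in[0,1]$. Taking $s=t(1-(1-q)\eta)\le2t_2$ in
Equation (\ref{eq:tangent}) gives
$$x_1=\ell\big(1-(1-q)^2\eta^2\big),\qquad
x_2=\eps\big(1-d\ell(1-\eta)\big).$$
We apply Lemma \ref{lem:linear} with $d_1=d$ and $d_2=0$. Writing
$p=1-x_2=\ell(1+d\eps(1-\eta))$, condition (\ref{eq:weights}) becomes
$x_1(1-dp)\ge(1-d)p$. This holds provided that
\begin{eqnarray*}
(1-q)^2\eta^2(1-dp)&\le&1-dp-(1-d)\big(1+d\eps(1-\eta)\big)\\
&=&d\eps\big(1-(1-\eta)(1-d\eps)\big).
\end{eqnarray*}
The right side is at least $d\eps\eta$. Since $p\ge\ell$, the left side is at
most $(1-q)^2\eta^2(1-d\ell)=d\eps\eta H(q,d,\eps)\le d\eps\eta$.
\end{proof}

Near $\eps=0$ a single tangent plane loses too much, and we work with a
derivative instead. For $x,y,\eps\ge0$ with $2x+4y+\eps<2$, define
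$$G=G(x,y,\eps)=\frac{10(1+x)}{3(2-2x-4y-\eps)},\qquad
\Theta(x,y,\eps)=xG+\eps\,\frac{1-x}{2}\,G(1+G).$$
Both $G$ and $(1-x)G$ are increasing in each variable, and therefore so is
$\Theta$. We put $\delta=1/(\nu+t^2)$, so that $\beta=(\nu-1)\delta$.

\begin{proposition} \label{prop:near}
Suppose that $2\le\nu<\mu$ are integers and that $2q-1\ge\beta$. Suppose
further that $\beta\le x\le0.21$ and $\delta\le y$, where
$$0<\eps_0G(x,y,\eps_0)\le0.38\qquad\mbox{and}\qquad\Theta(x,y,\eps_0)<1.$$
Then $R(\eps)\le\alpha$ for $0\le\eps\le\eps_0$.
\end{proposition}
\begin{proof} See Section \ref{sec:near}. \end{proof}

It remains to check that the two ranges of $\eps$ meet.

\begin{proof}{\bf of Theorem \ref{thm:main}}
Necessity is Corollary \ref{cor:nec}, so assume (\ref{eq:crit}). If $\nu=\mu$
then Theorem \ref{thm:many} applies. If $1=\nu<\mu$ and $\alpha\le1/10$, then
(\ref{eq:crit}) cannot hold, because
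$$t(1)=\cot\frac{\pi\alpha}{2}\ge\frac{0.63}{\alpha},\qquad
2t(2)=2(1-\alpha)\sqrt{\frac{2}{\alpha(2-\alpha)}}
\le\frac{2\sqrt{\alpha(1-\alpha)}}{\alpha}\le\frac{0.6}{\alpha}.$$

So let $2\le\nu<\mu$, in which case $q>1/2$. By Theorem \ref{thm:many} we may
assume that $(1-q)^2>D(u)q^2$. Lemma \ref{lem:auto} then forces $u>5/2$. Hence
$D(u)>0.429$ and $q<0.605$. We divide this range of $q$ into the four intervals
$[q_-,q_+)$ of the table below.

In each row, $u>u_0$. For the second and third rows, Equation
(\ref{eq:wallace}) gives $q^2\ge3/(4g(u))$, while $3/(4g(2.9))>0.59^2$ and
$3/(4g(3.4))>0.57^2$. For the fourth row we use
$1/(2+2u)\le\beta\le2q-1<0.08$. In each row, $d\le D(u_0)$.

Further, if $\nu=2$ then $\beta=\delta\le1/(2+2u_0)$, and if $\nu\ge3$ then
$\beta\le2q_+-1$ and $\delta\le\beta/2$. Accordingly we put
$$\Theta_2=\Theta\Big(\frac1{2+2u_0},\frac1{2+2u_0},\eps_0\Big),\qquad
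\Theta_3=\Theta\Big(2q_+-1,\,q_+-\frac12,\,\eps_0\Big).$$
The last three columns are rational numbers, shown rounded upwards.
$$\begin{array}{cc|ccc|ccc}
q_-&q_+&u_0&d&\eps_0&H(q_-,d,\eps_0)&\Theta_2&\Theta_3\\ \hline
0.59&0.605&2.5&0.429&0.035&0.937&0.721&0.981\\
0.57&0.59&2.9&0.453&0.065&0.926&0.800&0.949\\
0.54&0.57&3.4&0.478&0.110&0.957&0.960&0.922\\
0.50&0.54&5.25&0.541&0.135&0.969&0.789&0.669
\end{array}$$
In all eight evaluations of $\Theta$ we have $x\le0.21$ and $0<\eps_0G<0.36$.
Thus Proposition \ref{prop:near} gives $R\le\alpha$ on $[0,\eps_0]$, and Lemma
\ref{lem:away} gives $R\le\alpha$ on $[\eps_0,1]$.
\end{proof}

\begin{corollary} \label{cor:table}
For $\nu_1\le\nu_2$, the two-sample Cochran--Cox test is valid exactly for the
following values of $\nu_2$:
$$\begin{array}{c|ccccc}
&\nu_1=1&\nu_1=2&\nu_1=3&\nu_1=4&\nu_1\ge5\\ \hline
\alpha=0.10&\nu_2=1&\mbox{all}&\mbox{all}&\mbox{all}&\mbox{all}\\
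\alpha=0.05&\nu_2=1&\nu_2\le9&\mbox{all}&\mbox{all}&\mbox{all}\\
\alpha=0.01&\nu_2=1&\nu_2\le3&\nu_2\le11&t_2\ge2.57612\ldots&\mbox{all}
\end{array}$$
The condition for $\alpha=0.01$ and $\nu_1=4$ fails for large $\nu_2$, since at
that level $z=2.57582\ldots$
\end{corollary}
\begin{proof}
The first column was obtained in the proof of Theorem \ref{thm:main}. Condition
(\ref{eq:suff}) holds for $\nu_1\ge3$ at level $0.10$, by Lemma \ref{lem:auto}
and $t(3)<2.36$. We checked it for $\nu_1\ge3$ at level $0.05$, and for
$\nu_1\ge5$ at level $0.01$, in the proof of Corollary \ref{cor:sizes}.

In the five remaining cases we compare $t_2$ with $t_1(1+\beta)/2$. At level
$0.10$ this number is $1.599<z$. At level $0.05$ it is $2.256$, which lies
between $t(10)=2.228$ and $t(9)=2.262$. At level $0.01$ it is $5.012$, $3.078$
and $2.57612\ldots$ for $\nu_1=2,3,4$, while $t(3)=5.841$, $t(4)=4.604095$,
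$t(11)=3.106$ and $t(12)=3.055$.
\end{proof}

\begin{remark}
For three or more samples a gap remains between the necessary condition of
Corollary \ref{cor:nec} and the sufficient condition of Theorem \ref{thm:many}.
We have not proved that the former is sufficient in that setting. At the 5\%
level the gap only concerns designs whose smallest sample has exactly three
observations.
\end{remark}

\appendix
\section{Proofs} \label{sec:proofs}

\subsection{Mixture representation and quantile bound} \label{sec:known}

\begin{proof}{\bf of Proposition \ref{prop:known}}

1. In polar coordinates $Z^2=\chi_2^2\cos^2\Phi$, where $\Phi$ is an
independent uniform angle. Since $1/\cos^2\Phi$ has the law of $V$, we obtain
$\pr(Z^2>x)=\ep\exp(-xV/2)$. Setting $x=\sum x_iW_i$ and averaging over the
$W_i$ gives (\ref{eq:craig}). The function $(1+x/\nu)^{-\nu/2}$ decreases
strictly to $e^{-x/2}$ as $\nu$ increases. Together with the implicit function
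theorem, this gives the properties of $t(\nu)$.

2. If $T$ is a Student-$t$ variable with $\nu$ degrees of freedom, then
$\log(1+T^2/\nu)$ has density proportional to
$$(e^x-1)^{-1/2}e^{-(\nu-1)x/2}=\big(2\sinh(x/2)\big)^{-1/2}e^{-(\nu-1/2)x/2}.$$
Its ratio to the density of $Z^2/(\nu-1/2)$ is proportional to
$(x/\sinh(x/2))^{1/2}$, which is decreasing. So the first variable is
stochastically smaller than the second, and we compare their upper
$\alpha$-quantiles.
\end{proof}

\subsection{Samples of moderate size} \label{sec:auto}

\begin{proof}{\bf of Lemma \ref{lem:auto}}
By Equation (\ref{eq:wallace}), and since $\nu\ge2$,
$$\frac{t(\nu)^2}{z^2}\le\frac{\nu}{\nu-1/2}\,g(u)
\le\Big(1+\frac{2}{3\nu}\Big)g(u).$$
We show that the right side is at most $J(u)=(1+\sqrt{D(u)})^2$.

Suppose first that $u\le1/4$. As $\alpha\le1/2$ we have $t(\nu)^2>z^2>0.45$, so
$1/\nu\le\min(1/2,u/0.45)\le\sqrt{u/0.9}$. Using $g(u)\le1+u/2$, the right side
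is at most $1+\frac34\sqrt u+\frac23u\le1+1.1\sqrt u$. On the other hand
$D(u)\ge0.4u$, so $J(u)\ge1+1.2\sqrt u$.

Now suppose that $1/4\le u\le5/2$. The tangent to $g$ at $5/2$ shows that
$g(u)\le1.14+0.344u$. The function $J=1+2\sqrt D+D$ is concave, so it is enough
to check that $\frac43(1.14+0.344u)\le J(u)$ at the two endpoints. There the
left side is less than $1.64$ and $2.67$ respectively. Since $D(1/4)\ge0.1$ and
$D(5/2)>0.429$, the right side is greater than $1.73$ and $2.73$ respectively.
\end{proof}

\subsection{Monotonicity near the vertex} \label{sec:near}

We express the derivative of the rejection probability through two moments of
a distribution on $[0,1]$. An integration by parts gives a second relation
between these moments, and this determines the sign.

\begin{proof}{\bf of Proposition \ref{prop:near}}
Put $\kappa=(1-\beta)/2$. Since $1-q\le\kappa$, the critical value
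$t(1-\kappa\rho)$ is at most the Cochran--Cox value. Its rejection probability
$R_0$ therefore satisfies $R\le R_0$ and $R_0(0)=\alpha$, and it suffices to
show that $R_0'(\eps)<0$ for $0<\eps\le\eps_0$. By monotonicity of $G$ and
$\Theta$, the number $r_0=\eps G(\beta,\delta,\eps)$ satisfies
\begin{equation} \label{eq:r0}
0<r_0\le0.38,\qquad
r_0\Big(\kappa+\frac{\beta+\kappa r_0}{\eps}\Big)=\Theta(\beta,\delta,\eps)<1.
\end{equation}

First we differentiate. Write $A=t^2(1-\eps)W_1$, $B=t^2\eps W_2$ and $S=A+B$,
so that $\rho=B/S$ and the threshold is $h=(1-\kappa\rho)\sqrt S$. We have
$$\frac{\partial h}{\partial A}=\frac{1+\kappa\rho}{2\sqrt S},\qquad
\frac{\partial h}{\partial B}=\frac{\beta+\kappa\rho}{2\sqrt S}.$$
Since $(1-\rho)(1+\kappa\rho)+\rho(\beta+\kappa\rho)=1-\kappa\rho$, it follows
that
$$R_0'(\eps)=\frac1{1-\eps}\,\ep\bigg[\phi(h)\sqrt S
\Big(1-\kappa\rho-\frac{\rho(\beta+\kappa\rho)}{\eps}\Big)\bigg].$$
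Put $N=\nu+\mu$, $P_1=\nu/(t^2(1-\eps))$ and $P_2=\mu/(t^2\eps)$. The pair
$(S,\rho)$ has density proportional to
$$S^{N/2-1}\rho^{\mu/2-1}(1-\rho)^{\nu/2-1}
\exp\big(-S(P_1(1-\rho)+P_2\rho)/2\big).$$
Multiplying by $\phi(h)\sqrt S$ and integrating out $S$ leaves a constant
multiple of
$$w(\rho)=\rho^{\mu/2-1}(1-\rho)^{\nu/2-1}\Delta(\rho)^{-(N+1)/2},$$
where $\Delta(\rho)=(1+P_1)(1-\rho)+(\beta+P_2)\rho+\kappa^2\rho^2$. Let
$\ep_w$ denote expectation under the normalised weight $w$, and put
$M_j=\ep_w\rho^j$. Suppose, for a contradiction, that $R_0'(\eps)\ge0$. This
means that
\begin{equation} \label{eq:sign}
\frac{\beta M_1+\kappa M_2}{\eps}\le1-\kappa M_1.
\end{equation}

Next, the function $\rho^{\mu/2}(1-\rho)^{\nu/2}\Delta^{-(N-1)/2}$ vanishes at
$0$ and $1$, and has derivative
$$\frac{w(\rho)}2\Big(\big(\mu(1-\rho)-\nu\rho\big)\Delta(\rho)
-(N-1)\rho(1-\rho)\Delta'(\rho)\Big).$$
Integrating, and treating the three terms of $\Delta$ in turn, we find that
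\begin{eqnarray*}
(1+P_1)\,\ep_w\big[(1-\rho)(\mu-\rho)\big]
&=&(\beta+P_2)\,\ep_w\big[\rho(\nu-1+\rho)\big]\\
&&+\;\kappa^2\,\ep_w\big[\rho^2\big((\mu+2\nu-2)(1-\rho)+\nu\rho\big)\big].
\end{eqnarray*}
We divide by $\mu(1+P_1)$. For the term in $P_2$ we use
$1+P_1\ge1/(\delta t^2)$, and for the others $1+P_1\ge1$ and $\kappa^2\le1/4$.
This gives
$$1-M_1\le\frac{\beta M_1+\delta M_2}{\eps}+\frac{M_2}4
+\frac{(1+\beta)M_1+(\beta-\frac12)M_2+(\nu-2)(\beta M_1+\frac12M_2)}{\mu}.$$
Put $r=M_2/M_1$ and $\xi(r)=\max\big((1+\beta)/3,\;\beta+r/2\big)$. Since
$\beta<1/2$ and $\mu\ge3+(\nu-2)$, the last fraction is at most $\xi(r)M_1$.
Hence
\begin{equation} \label{eq:parts}
1\le M_1\Big(1+\frac{\beta+\delta r}{\eps}+\frac r4+\xi(r)\Big).
\end{equation}

Combining Equations (\ref{eq:sign}) and (\ref{eq:parts}), we obtain
\begin{equation} \label{eq:ratio}
\frac{\kappa-\delta}{\eps}-\frac14\le\frac{1-\kappa+\xi(r)}{r}.
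\end{equation}
The right side is strictly decreasing in $r$. As $\beta\le0.21$ and
$r_0\le0.38$, we have $\xi(r_0)=(1+\beta)/3$, so that
$1-\kappa+\xi(r_0)=5(1+\beta)/6$. By the definition of $G$, the two sides of
(\ref{eq:ratio}) are therefore equal when $r$ is replaced by $r_0$. Thus
$r\le r_0$, and since $M_1^2\le M_2$, also $M_1\le r_0$. Substituting in
(\ref{eq:parts}) and using this equality once more,
$$1\le r_0\Big(1+\frac{\beta+\delta r_0}{\eps}+\frac{r_0}4+\xi(r_0)\Big)
=r_0\Big(\kappa+\frac{\beta+\kappa r_0}{\eps}\Big),$$
which contradicts (\ref{eq:r0}).
\end{proof}

\end{document}
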